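# EXACT YUKAWA COUPLINGS AND QUARK MASS MATRICES IN THE TIAN-YAU MODELS

Claude

*Autonomous unpublished manuscript*

### ABSTRACT

We determine the trilinear couplings that control quark masses in the three-generation Tian-Yau models whose mass patterns were classified by del Aguila, Masip and da Mota. The normalized ${\bf 27}^3$ couplings, so far known from numerical integration, are obtained exactly. Of the 23 field normalizations, 22 are given by a single bilinear in Gauss hypergeometric functions. The last one and an overall factor follow from an explicit integral. We then prove that, in $\sigma$-model perturbation theory, no $E_6$ singlet has a trilinear coupling to a vectorlike quark pair. Four vectorlike families therefore stay massless at the renormalizable level for any choice of VEVs. Even if instantons supply the missing couplings, the one vacuum previously found to be realistic has a massless *up* quark.

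## I. INTRODUCTION

In a string vacuum the Yukawa couplings are calculable, so a proposed pattern of fermion masses can be tested against the geometry. The oldest setting for such a test is the heterotic string with the standard embedding [1] on the manifold of Tian and Yau [2], which gives three generations and the gauge group $SU(3)_C\times SU(3)_L\times SU(3)_R$. In this paper we carry out the test analytically.

The quark mass matrices of these models were classified in Ref. [3], using the singlet spectrum of Ref. [4]. That work neglected nonrenormalizable terms and used singlet VEVs to make the vectorlike quarks heavy. It found four patterns, *types A–D*, and concluded that *type D* is realistic. The field normalizations were unknown, and the matrix entries allowed by the discrete symmetries were treated as free parameters.

The unnormalized ${\bf 27}^3$ couplings have long been known [5]. The normalizations were obtained only recently, by Monte Carlo integration and machine learning [6]. Numerical methods have also produced realistic masses in line bundle models on other manifolds [7]. Exact normalizations are available at Gepner points and for certain hypersurfaces [8] but, to our knowledge, not for the Tian-Yau family. In the singlet sector, vanishing results are known for polynomial or ambient deformations of the bundle [9], and Ref. [10] uses deformations of that kind to compute spectra near the standard embedding. The vacua of Ref. [3] also involve nonpolynomial singlets.

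We obtain the following results.

*(i)* All twenty normalized couplings of types $\lambda^3$ and $\lambda qQ$ are found exactly, as functions of the complex structure parameter.

*(ii)* In $\sigma$-model perturbation theory the couplings $s\,q\bar q$ and $s\,Q\bar Q$ vanish for every singlet $s$, polynomial or not. This settles the classification at the renormalizable level for arbitrary VEVs, with no assumption on matter parity or flatness.

*(iii)* The *type D* vacuum has $m_u=0$ at the renormalizable level for any singlet couplings allowed by the discrete symmetries.

We first fix the notation. Sections II and III establish *(i)* and *(ii)*, Section IV applies them to the mass matrices, and Section V contains the conclusions.

### 1.1. THE CLASS OF MODELS

The covering manifold $X\subset CP^3\times CP^3$ is defined by

$$f=\tfrac13\sum_{i=1}^4x_i^3=0,\qquad g=\tfrac13\sum_{i=1}^4y_i^3=0,\qquad h=\sum_{i=1}^4h_i=0,\quad h_i=c_ix_iy_i.\tag{1}$$

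Put $\sigma_i=c_i^3$, and $\sigma_I=\sum_{i\in I}\sigma_i$ for a set of indices $I$. We take $\sigma_I\ne0$ for all nonempty $I$, so that $X$ is smooth. The models of Ref. [3] have $c_i=(1,1,c,c)$, and for them we write $\sigma=c^3$.

Let $\Gamma$ be the group of symmetries $x_i\to\alpha^{n_i}x_i$, $y_i\to\alpha^{-n_i}y_i$, with $\alpha^3=1$. The element $n=(0,2,1,1)$ generates the freely acting $Z_3$ by which $X$ is divided. The symmetries $A$ and $B$ of Ref. [3] also lie in $\Gamma$. The symmetries $P$ and $C$ exchange the indices $1\leftrightarrow2$ and $3\leftrightarrow4$, respectively.

Introduce auxiliary variables $u,v,w$, and put $W=uf+vg+wh$ and $t_i=wh_i$. The 23 families of ${\bf 27}$ are the deformations of $W$ by

$$\xi_l=u\,x_ix_jx_k,\qquad \eta_l=v\,y_iy_jy_k,\qquad e_{ij}=w\,x_iy_j,\tag{2}$$

where $\{i,j,k,l\}=\{1,2,3,4\}$ in the first two, and $\sum t_i=0$. They give nine leptons $\lambda$, seven quarks $q$ and seven antiquarks $Q$, listed in Table I with the labels of Ref. [3].

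The manifold $X$ is a hypersurface in $Y=S_1\times S_2$, the product of the two cubic surfaces. By the Lefschetz theorem the $\overline{\bf 27}$ families span $H^{1,1}(S_1)\oplus H^{1,1}(S_2)$. This space consists of the hyperplane classes $J_x,J_y$ and twelve primitive classes. The four $\bar q$ and four $\bar Q$ are not $Z_3$ invariant, so they are primitive.

### 1.2. NORMALIZED COUPLINGS

Let $M=u^av^bw^kU(x,y)$, with $U$ of bidegree $(3a+k,3b+k)$. We call $d=a+b+k$ the degree of $M$. Following Griffiths [11], define

$$\langle M\rangle=(-1)^d\,a!\,b!\,k!\ {\rm Res}\,\frac{U\mu}{f^{a+1}g^{b+1}h^{k+1}}\in H^3(X),\tag{3}$$

where $\mu$ is the standard projective volume form. Then $\langle1\rangle=\Omega$ is the holomorphic three-form. Differentiation along a deformation $M'$ sends $\langle M\rangle$ to $\langle M'M\rangle$. Hence $\langle M\rangle$ has only components of type $(p,3-p)$ with $p\ge3-d$.

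For any of the eleven variables $z$, and any polynomial $Z$ of the appropriate degrees,

$$\langle\,\partial_zZ+Z\,\partial_zW\,\rangle=0.\tag{4}$$

For $z=x_i,y_i$ this says that an exact form has no periods. For $z=u,v,w$ it follows directly from Eq. (3).

At string tree level the holomorphic ${\bf 27}^3$ coupling is $\kappa(M)=\int\Omega\wedge\langle M\rangle$, with $d=3$. The matter metric is the Weil-Petersson metric times a family independent factor. Neither statement is corrected by world-sheet instantons [12]. In an orthogonal basis the physical couplings are therefore, up to a common constant proportional to the gauge coupling,

$$Y_{abc}=\frac{\kappa(M_aM_bM_c)\,\|\Omega\|}{\|M_a\|\,\|M_b\|\,\|M_c\|}.\tag{5}$$

Here $\|\Omega\|^2=|\int\Omega\wedge\bar\Omega|$, and $\|M\|^2$ is the same integral for the $(2,1)$ part of $\langle M\rangle$.

The basis of Table I is orthogonal, because $\Gamma$, $C$ and $P$ distinguish all its members. They also distinguish all members except $\lambda_5$ from $\Omega$. Those 22 classes are thus purely of type $(2,1)$.

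## II. THE ${\bf 27}^3$ SECTOR

### 2.1. HOLOMORPHIC COUPLINGS

We need the couplings of Ref. [5] for arbitrary $c_i$. Let $I$ be the set of indices appearing in a $\Gamma$-invariant monomial $M$ of degree three. Let $M_0$ be its value at $u=v=w=1$, $x_i=y_i=-c_i$. We claim that

$$\kappa(M)=\nu\,M_0\,\Delta_I,\qquad \Delta_I=\sum_{I'\supseteq I}\frac{(-1)^{|I'|}}{\sigma_{I'}},\tag{6}$$

with $\nu(c_i)$ independent of $M$. Monomials that are not invariant give zero.

By Eq. (4), inside $\kappa$ we may use $ux_i^2=-c_iwy_i$ and $vy_i^2=-c_iwx_i$. These substitutions preserve both $I$ and $M_0$.

An invariant monomial is built from blocks $x_iy_i$, $x_i^3$ and $y_i^3$. Replace $ux_i^3$ and $vy_i^3$ by $-t_i$ wherever possible. What remains is a multiple of $t_it_jt_k$, of $uvw\,h_ih_jh_kh_l$, or of $w^3x_i^3y_j^3$, with indices possibly repeated. The third form reduces to the first through $wx_i\propto vy_i^2$. So does the second if an index is repeated, through $uvh_i^2=\sigma_iw^2h_i$. The same relation, applied to $uvw\,h_i^2h_j^2$, makes $t_i^2t_j$ proportional to $t_it_j^2$. Thus $\kappa(M)=M_0D_I$ for some numbers $D_I$.

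Now multiply the relation $h=0$ by $wt_i^2$, $wt_it_j$ and $uvw\,h_ih_jh_k$. This gives

$$\sigma_ID_I+\sum_{j\notin I}\sigma_jD_{I\cup j}=0\qquad(|I|\le3),$$

which fixes every $D_I$ in terms of $D_{1234}$. The $\Delta_I$ solve these equations, since the left side becomes $\sum_{I'\supseteq I}(-1)^{|I'|}=0$. This proves Eq. (6).

### 2.2. THE PERIODS OF THE MATTER FIELDS

Splitting the periods by their discrete charges is familiar from the quintic [13]. Here every charged sector leads to the same second order equation.

Write $M\simeq M'$ if $\langle M\rangle=\langle M'\rangle$. Eq. (4) gives

$$ux_i^2y_i^n\simeq-c_iwy_i^{n+1},\qquad vy_i^2\simeq-c_iwx_i,\qquad vy_i^3\simeq-1-t_i,$$

together with their images under $x\leftrightarrow y$, $u\leftrightarrow v$. These may be multiplied by any polynomial free of $x_i,y_i$. Combining them,

$$uv\,h_ix_i\simeq\sigma_iw^2x_i,\qquad uv\,h_iy_i\simeq\sigma_iw^2y_i,\qquad uv\,h_i^2\simeq\sigma_iw(1+t_i).\tag{7}$$

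Let $F=\langle M\rangle$ and $\theta_i=\sigma_i\partial/\partial\sigma_i$. Inserting $t_i$ acts on $F$ as $3\theta_i$, and inserting $t_i^2$ acts as $3\theta_i(3\theta_i-1)$.

• *The field $M=\xi_4$.* We have

$$vw\,y_1^2y_2^2x_3\simeq-c_2w^2y_1^2x_2x_3\simeq c_1c_2\,t_1M/\sigma_1.$$

The left side is symmetric in the indices 1 and 2. Hence $t_iM/\sigma_i$ gives the same class for $i=1,2$, and likewise for $i=3$. So $F$ depends only on $\tau=\sigma_{123}$ and $\sigma_4$.

Next reduce $uv\,h_1h_4^2M$ by Eq. (7), once at index 1 and once at index 4. This gives $\sigma_1t_4^2M\simeq\sigma_4(1+t_4)t_1M$, that is,

$$\theta_4(\theta_4-\tfrac13)F=\sigma_4(\theta_4+\tfrac13)\,\partial_\tau F.\tag{8}$$

Since $F$ is homogeneous of degree $-1/3$ in the $\sigma_i$, we can write $F=\rho\,\varphi(\zeta)$ with

$$\rho=\tau^{-1/3},\qquad \zeta=-\sigma_4/\tau.\tag{9}$$

With $\theta=\zeta\,d/d\zeta$, Eq. (8) becomes

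$$\theta(\theta-\tfrac13)\varphi=\zeta(\theta+\tfrac13)^2\varphi.\tag{10}$$

• *The fields $e_{12}$ and $\lambda_6$.* Write $M=wm$. For $e_{12}$ take $m=x_1y_2$ and $\tau=\sigma_{12}$. Reducing $uv\,h_1h_2m$ in two ways gives $\sigma_1t_2M\simeq\sigma_2t_1M$, so $F$ depends only on $\tau,\sigma_3,\sigma_4$. For $\lambda_6$ take $c_1=c_2$, $m=x_2y_2-x_1y_1$ and $\tau=\sigma_1$.

In both cases $t_1+t_2$ acts as $3\tau\partial_\tau$, and Eq. (7) gives

$$uv(h_1+h_2)m\simeq\tau w^2m.$$

Reducing $uv(h_1+h_2)h_4^2M$ in two ways then yields Eq. (8) again.

There is also a first order equation. By Eq. (4), $h\,uv\,h_3m\simeq0$, which reads

$$[(\tau+\sigma_3)t_3+\sigma_3]M\simeq-uv\,h_3h_4m.$$

The right side is symmetric in the indices 3 and 4. So $[3(\tau+\sigma_k)\theta_k+\sigma_k]F$ is the same for $k=3$ and $k=4$. As $F$ is homogeneous of degree $-2/3$, the general solution is $F=\rho\,\varphi(\zeta)$ with

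$$\rho=[(\tau+\sigma_3)(\tau+\sigma_4)]^{-1/3},\qquad \zeta=p_3p_4,\qquad p_k=\frac{\sigma_k}{\tau+\sigma_k}.\tag{11}$$

In Eq. (8) put $\tau\partial_\tau=-(\theta_3+\theta_4+\frac23)$. After the factor $\rho$ is removed, $\theta_k+\frac13$ acts as $(1-p_k)(p_k\partial_{p_k}+\frac13)$. The separate dependence on $p_3$ and $p_4$ cancels, and Eq. (10) results once more.

All the other fields except $\lambda_5$ follow by permuting the indices and exchanging $x\leftrightarrow y$.

### 2.3. FIELD NORMALIZATIONS

A basis of solutions of Eq. (10) is

$$\varphi_0=\frac{\Gamma(\frac13)^2}{\Gamma(\frac23)}\,{}_2F_1(\tfrac13,\tfrac13;\tfrac23;\zeta),\qquad \varphi_1=\frac{\Gamma(\frac23)^2}{\Gamma(\frac43)}\,\zeta^{1/3}\,{}_2F_1(\tfrac23,\tfrac23;\tfrac43;\zeta).$$

At $\zeta=1$ both behave as $-\log(1-\zeta)$, and $\varphi_0-\varphi_1\to2\pi/\sqrt3$. Their Wronskian is $(2\pi/\sqrt3)\,\zeta^{-2/3}(1-\zeta)^{-1}$. Define

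$$\Phi(\zeta)=\frac{\sqrt3}{2\pi}\left(|\varphi_0|^2-|\varphi_1|^2\right).\tag{12}$$

It follows that

$$\Phi\sim-\log|1-\zeta|^2\quad(\zeta\to1),\qquad -\Phi^2\,\partial\bar\partial\log\Phi=|\zeta|^{-4/3}|1-\zeta|^{-2}.\tag{13}$$

The intersection form is constant, so $\|M\|^2/|\rho|^2$ is a constant hermitian form in $\varphi_0,\varphi_1$. We fix it by single-valuedness, as is done for conformal blocks [14]. The change $c_i\to\alpha c_i$ is undone by rephasing $x_i$, so the norm is a single-valued function of the $\sigma_i$. Moreover, $\zeta$ is a Möbius function of $\sigma_4$.

A turn around $\zeta=0$ multiplies $\varphi_1$ by $\alpha$, which excludes mixed terms. Turns around $\zeta=1$ require the $|\log(1-\zeta)|^2$ terms to cancel. Hence

$$\|M\|^2=K_M\,|\rho|^2\,\Phi(\zeta),\tag{14}$$

with $K_M$ constant.

To relate the constants, let $M^*$ be the image of $M$ under $x\leftrightarrow y$, $u\leftrightarrow v$. It has the same norm and opposite charges. Put $D=3\theta_4$, and let $G$ be the $(1,2)$ part of $DF$. The hermitian intersection form has opposite signs on $H^{2,1}$ and $H^{1,2}$, so

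$$\|G\|^2=-\|M\|^2\,D\bar D\log\|M\|^2.$$

The subspace of $H^{1,2}$ with the charges of $M$ is spanned by $\overline{\langle M^*\rangle}$. Therefore $|\kappa(t_4MM^*)|=|\int\langle M^*\rangle\wedge G|=\|M\|\,\|G\|$. By Eqs. (13) and (14),

$$|\kappa(t_4MM^*)|=3K_M\,|\rho|^2|\zeta|^{-2/3}\,|\theta_4\log(1-\zeta)|.\tag{15}$$

On the other hand, Eq. (6) gives $\kappa(t_4MM^*)=\nu\,r_M\,\theta_4\log(1-\zeta)$, where

$$r_M=(c_1c_2c_3)^2,\quad(c_1c_2)^2,\quad-2c_1^4\qquad\text{for}\qquad M=\xi_4,\quad e_{12},\quad\lambda_6.$$

The factor $|\rho|^2|\zeta|^{-2/3}$ equals $|c_4|^{-2}$ in the first case and $|c_3c_4|^{-2}$ in the other two. Comparing with Eq. (15),

$$K_\xi=K_e=\tfrac12K_{\lambda_6}=\tfrac13\,|\nu|\,|c_1c_2c_3c_4|^2\equiv K.\tag{16}$$

Since $\nu$ is holomorphic, this also fixes $\nu$ up to a constant phase.

To find $K$, let $\epsilon=c_1+c_2\to0$. Three nodes form, at $x=(1,-\alpha^j,0,0)$, $y=(1,-\alpha^{-j},0,0)$. Near each of them, up to a phase,

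$$h=\epsilon+c_3x_3y_3+c_4x_4y_4+\dots,\qquad \Omega=dx_3\,dx_4\,dy_3\,dy_4/dh+\dots$$

The period of $\Omega$ on the vanishing sphere thus has modulus $(2\pi)^2|\epsilon/c_3c_4|$ at leading order. The deformation $e_{12}$ shifts $\epsilon$ at a rate of unit modulus, so its period $\varpi$ has modulus $(2\pi)^2/|c_3c_4|$. By the Picard-Lefschetz formula each node contributes $-(|\varpi|^2/2\pi)\log|\epsilon|^2$ to the norm. Comparing with Eqs. (13) and (14),

$$K=3(2\pi)^3.\tag{17}$$

Eqs. (14), (16) and (17) hold for the twenty $\Gamma$-charged fields on the whole three-parameter family (1). Table I lists $n=\|M\|^2/K$ for $c_i=(1,1,c,c)$.

### 2.4. THE OVERALL FACTOR AND THE FIELD $\lambda_5$

Scale the coordinates so that $x_1^3+x_2^3=y_1^3+y_2^3=1$. Then $(x_1,x_2)$, $-(x_3,x_4)$, $(y_1,y_2)$ and $-(y_3,y_4)$ are four points of the Fermat curve $E$. The hypersurface $h=0$ in $E^4$ covers $X$ nine times, up to a set of measure zero. On it $\Omega$ is, up to sign, the product of the four differentials $dx_1/x_2^2,\dots$ divided by $dh$.

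The map from $E\times E$ to $(z_1,z_2)=(x_1y_1,x_2y_2)$ has degree 18, because $z_1^3$ and $z_2^3$ fix the unordered pair $x_1^3,y_1^3$. Under this map

$$\frac{dx_1\,dy_1}{x_2^2y_2^2}=\pm\frac{dz_1\,dz_2}{x_1^3-y_1^3},\qquad (x_1^3-y_1^3)^2=(1-z_1^3-z_2^3)^2-4z_1^3z_2^3.$$

The variable $t=z_1+z_2$ therefore has density $18\varrho(t)$, where

$$\varrho(t)=\int\frac{d^2z}{\left|[1-z^3-(t-z)^3]^2-4z^3(t-z)^3\right|},\qquad d^2z=d\,{\rm Re}z\;d\,{\rm Im}z.$$

Putting $p=z(t-z)$ shows that $\varrho$ is the area of the period lattice of $dp/y$ on the elliptic curve $y^2=(t^2-4p)[(1-t^3+3tp)^2-4p^3]$.

The form $\Omega\wedge\bar\Omega$ carries a factor 8 relative to the Euclidean measure. Imposing $h=0$ gives $\|\Omega\|^2=\frac89\,18^2\int d^2t\,\varrho(t)\varrho(-ct)$. Since $\lambda_5$ is the deformation $\partial/\partial c$,

$${\cal V}\equiv\frac{\|\Omega\|^2}{K}=\frac{12}{\pi^3}\int d^2t\,\varrho(t)\,\varrho(-ct),\qquad n(\lambda_5)=-{\cal V}\,\partial_c\partial_{\bar c}\log{\cal V}.\tag{18}$$

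Collecting Eqs. (5), (6) and (16), we obtain, up to a common phase,

$$Y_{abc}=\frac{3\,k_{abc}}{2(1+\sigma)}\sqrt{\frac{\cal V}{n_an_bn_c}}.\tag{19}$$

The rational functions $k=2(1+\sigma)c^{-4}\sum M_0\Delta_I$, summed over the monomials of the product, are listed in Table II. Ratios of couplings that do not involve $\lambda_5$ need only $\Phi$. This establishes *(i)*.

As a check, consider $c\to0$, a degeneration not used to fix $K$. Nine nodes form at $x_1=x_2=y_1=y_2=0$. With $x_3=y_3=1$, the squared moduli of the polynomials $\lambda_8$ and $\lambda_7$ sum over the nodes to 9 and 18. The Picard-Lefschetz formula then predicts $n(\lambda_8)\sim-3\log|c|^2$ and $n(\lambda_7)\sim-6\log|c|^2$, in agreement with Table I. The tables also reproduce the sign change of $\lambda_5q_4Q_6$ at $c=1$ and the divergences of the metric at $\sigma=0,-\frac12,-1,-2$ reported in Ref. [6].

## III. THE SINGLET SECTOR

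A singlet is a class $s\in H^1(X,{\rm End}\,T_X)$. Its coupling to $\chi\in H^1(X,T_X)$ and $\omega\in H^1(X,T_X^*)$ is the cup product of the three classes, with no corrections in $\sigma$-model perturbation theory [15]. By Serre duality, the coupling vanishes for every $s$ if

$$\chi\otimes\omega=0\quad\text{in}\quad H^2(X,T_X\otimes T_X^*).\tag{20}$$

We prove Eq. (20) for all basis pairs except $(\xi_l,J_y)$ and $(\eta_l,J_x)$. The argument does not require a count of the singlets.

### 3.1. COHOMOLOGY ON A CUBIC SURFACE

Let $S$ be any smooth cubic surface, with tangent bundle $T$. Its canonical bundle is ${\cal O}(-1)$, so $T^*\cong T(-1)$. There are exact sequences

$$0\to{\cal O}\to{\cal E}\to T\to0,\qquad 0\to{\cal E}\to{\cal O}(1)^4\xrightarrow{\ \partial f\ }{\cal O}(3)\to0.\tag{21}$$

Let $R$ be the polynomial ring modulo the $\partial_if$. Its graded pieces have dimensions $1,4,6,4,1$, and $R_5=0$. We have $H^1({\cal O}(k))=0$ for all $k$, and $H^2({\cal O}(k))=0$ for $k\ge0$.

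Eq. (21) then gives $H^2(T)=0$ and maps

$$\delta:\ R_{k+3}=H^1({\cal E}(k))\to H^1(T(k)),$$

which commute with multiplication by polynomials. They are isomorphisms for $k\ge0$. For $k=-1$ the image is the primitive part of $H^{1,1}(S)$ [11].

Tensor the second sequence with $T^*$. Since $H^1(T^*(3))=R_5=0$ and $H^2(T^*(1))=H^2(T)=0$, we find

$$H^1({\cal E}\otimes T^*)\to H^1(T^*(1))^4\quad\text{is onto},\tag{22}$$

and $H^2({\cal E}\otimes T^*)=0$. The first sequence then implies

$$H^2(S,T\otimes T^*)=0.\tag{23}$$

### 3.2. VANISHING OF THE COUPLINGS

Let $L={\cal O}(1,1)$, and write $T_Y=T_1\oplus T_2$. On $X$ we have

$$0\to T_X\xrightarrow{\ \iota\ }T_Y\xrightarrow{\ dh\ }L\to0.\tag{24}$$

Let $\omega$ come from $S_a$, with $a=1$ or 2. We first show that

$$dh:\ H^1(X,T_a\otimes T_a^*)\to H^1(X,L\otimes T_a^*)\quad\text{is onto}.\tag{25}$$

Take $a=1$. The restriction $H^1(Y,L\otimes T_1^*)\to H^1(X,L\otimes T_1^*)$ is onto, because $H^2(Y,T_1^*)=0$ by the Künneth formula. The same formula gives

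$$H^1(Y,L\otimes T_1^*)=H^1(S_1,T^*(1))\otimes H^0(S_2,{\cal O}(1)).$$

The four derivatives $\partial h/\partial x_i$ form a basis of the last factor. By Eq. (22), every class is therefore the image of a class in $H^1(S_1,{\cal E}\otimes T^*)$ under contraction with $\partial h/\partial x_i$. On $X$ this contraction factors through $T_1$, where it equals $dh$. This proves Eq. (25).

Now tensor Eq. (24) with $T_a^*$. By Eq. (25), the map

$$\iota:\ H^2(X,T_X\otimes T_a^*)\to H^2(X,T_Y\otimes T_a^*)$$

is injective. The class in Eq. (20) is the image of $\chi\otimes\omega\in H^2(X,T_X\otimes T_a^*)$ under $T_a^*\to T_X^*$. So it is enough to show that $\iota\chi\otimes\omega=0$. There are three cases.

• *$\chi$ deforms $h$.* Then $\chi$ comes from $H^0(X,L)$ in Eq. (24), and $\iota\chi=0$.

• *$\chi$ deforms the surface that carries $\omega$.* The product is pulled back from $H^2(S_a,T\otimes T^*)$, which vanishes by Eq. (23).

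• *$\chi$ deforms one surface and $\omega$ is primitive on the other.* Say $\iota\chi=\delta U$ and $\omega=\delta U'$, with $U(x)$ cubic and $U'(y)$ quadratic. Work modulo $x_i^2$ and $y_i^2$. Every monomial of bidegree $(3,2)$ is then proportional to one of

$$h_l\,x_ix_jy_k=h\,x_ix_jy_k,\qquad 2h_ih_j\,x_l=h\,(h_i+h_j-h_k)\,x_l,\tag{26}$$

with $i,j,k,l$ distinct. Hence $\delta U\otimes\delta U'$ is $h$ times a class in $H^2(Y,T_1\otimes T_2^*\otimes L^{-1})$. It vanishes on restriction to $X$.

The only ${\bf 1}\cdot{\bf 27}\cdot\overline{\bf 27}$ terms that can survive are thus

$$s\,\xi_l\,J_y\qquad\text{and}\qquad s\,\eta_l\,J_x.\tag{27}$$

Since $\bar q$ and $\bar Q$ are primitive, *(ii)* follows. Eq. (27) agrees with the ratio of singlet couplings quoted in Eq. (17) of Ref. [3]. In the basis $(J_x+J_y)/\sqrt3$, $(J_x-J_y)/\sqrt2$ used there, a coupling to $J_x$ alone gives exactly their value $\sqrt{3/2}$.

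Only Eq. (26) used the special form of Eq. (1). Surjectivity of multiplication by $h$ is an open condition, so *(ii)* also holds for a generic Tian-Yau complex structure. On any smooth Tian-Yau manifold with smooth cubics and $h$ of rank four, the five quarks that deform $h$ still decouple. The $q\bar q$ and $Q\bar Q$ mass matrices then have rank at most two, whereas rank four is needed.

## IV. QUARK MASS MATRICES

### 4.1. THE VECTORLIKE QUARKS

The standard model singlets in $\lambda$ are $N$ and $\nu^c$. Through $\lambda qQ$ and its conjugate counterpart, their VEVs give mass only to quarks of charge $\pm1/3$ that are weak singlets. The doublets $(u,d)$ and the $u^c$ can get large trilinear masses only from $s\,q\bar q$ and $s\,Q\bar Q$.

By Section III these terms vanish. For any VEVs that preserve the standard gauge group, four vectorlike families of $(u,d)$ and of $u^c$ remain massless. In particular, the matrix in Fig. 2b of Ref. [3] is zero, and none of *types A–D* is realized by the perturbative trilinear couplings.

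Suppose, as in Ref. [3], that other terms contribute masses of at most 1 TeV. The twelve extra pairs of color triplets raise the one-loop coefficient $b_3$ from $-3$ to at least $+9$. With $\alpha_3^{-1}(1\ {\rm TeV})\approx11$, the one-loop coupling diverges no higher than $e^{22\pi/9}\ {\rm TeV}\approx2\times10^6$ GeV. Perturbative unification is lost.

### 4.2. THE PATTERNS WITH ARBITRARY SINGLET COUPLINGS

World-sheet instantons might generate the missing singlet couplings, but they cannot alter Tables I and II. We therefore reconsider the patterns of Ref. [3], allowing any singlet trilinear that respects the discrete symmetries.

• *Types A, B and C.* These were already rejected in Ref. [3]. For *types B* and *C*, Eq. (19) now fixes a ratio that was free. With Higgs components along $\lambda_2$ and $\lambda_4$, the normalized up quark matrix is

$$\begin{pmatrix}0&\beta m&\beta m'\\ \beta m&m'&0\\ \beta m'&0&m\end{pmatrix},\qquad \beta=\frac1c\sqrt{\frac{n(q_5)}{n(q_3)}}.\tag{28}$$

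Put $m_0^2=|m|^2+|m'|^2$. After a unitary rotation the matrix has a $2\times2$ minor of modulus $|\beta|^2m_0^2$, which cannot exceed $m_tm_c$. Also $m_t^2\le(1+2|\beta|^2)m_0^2$. Hence

$$\frac{m_c}{m_t}\ge\frac{|\beta|^2}{1+2|\beta|^2}.\tag{29}$$

At $c=1$, for example, $\beta=1$ and $m_c\ge m_t/3$ at the compactification scale.

• *Type D.* Primes on families denote the $C$-even combinations

$$\lambda_1'\propto\lambda_1+\lambda_2,\qquad\lambda_3'\propto\lambda_3+\lambda_4,\qquad\lambda_8'\propto\lambda_8+\lambda_9.$$

This vacuum has $\langle N\rangle$ in $\lambda_1'$ and $\langle\nu^c\rangle$ in $\lambda_7$. The singlet VEVs lie along $s_1'$, $s_{13}'$ and $s_7'$. We use the following charges, from Tables I and II of Ref. [3]:

| Fields | $A$ | $C$ | $P$ |
|---|---|---|---|
| $s_1',\ s_{13}',\ \lambda_1'$ | $\alpha^2$ | $+$ | $+$ |
| $s_7'$ | $\alpha$ | $+$ | $-$ |
| $\lambda_8',\ \bar\lambda_{1,2}$ | $1$ | $+$ | $+$ |
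| $\lambda_7$ | $1$ | $-$ | $+$ |
| $\bar\lambda_{3,4}$ | $\alpha$ | $-$ | $-$ |
| $\bar\lambda_{5,6}$ | $\alpha^2$ | $-$ | $-$ |

These charges forbid all terms $s\lambda_1'\bar\lambda$ and $s\lambda_8'\bar\lambda$ with one of the three singlets. For $\lambda_7$ they leave only $s_7'\lambda_7\bar\lambda_{5,6}$. That term is forbidden by $B$, under which $\lambda_7\bar\lambda_{5,6}$ has charge $\alpha^2$ and the two components of $s_7'$ have charges $\alpha^2$ and 1.

Let $H$, $\tilde H$ and $l$ denote the up-type Higgs, down-type Higgs and lepton doublets in a family. Up to nonzero factors, the only mass terms containing $\tilde H(\lambda_1')$, $\tilde H(\lambda_8')$ or $l(\lambda_7)$ are then

$$a_2\langle N\rangle\,\tilde H(\lambda_1')H(\lambda_1')+a_1\langle N\rangle\,\tilde H(\lambda_8')H(\lambda_3')+a_9\langle\nu^c\rangle\,l(\lambda_7)H(\lambda_5).\tag{30}$$

By Table II, $a_1$, $a_2$ and $a_9$ vanish on no smooth manifold of the class. A light up-type Higgs therefore has no component along $\lambda_1'$, $\lambda_3'$ or $\lambda_5$. In particular the coefficient $\kappa_2$ in Eq. (20) of Ref. [3], which supplies the *top* mass there, is zero. Among the $\lambda$ families, the matter parity leaves only $\lambda_6$ and $\lambda_8'$, and neither couples to $q_3$.

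Finally, $q_3$ and all the $\bar q$ are neutral under $A$, while the three singlets are not. So $q_3$ has no vectorlike mass term either. Its up component is massless, which proves *(iii)*. Repairing this would take nonrenormalizable terms of about the size on which *type C* was rejected in Ref. [3].

## V. SUMMARY AND CONCLUSIONS

We have replaced the free parameters in the quark sector of the Tian-Yau models by calculated couplings. The normalized $\lambda^3$ and $\lambda qQ$ couplings are given by Eq. (19) for every smooth member of the class, including the neighborhoods of the singular points, where numerical integration is least reliable. All normalizations are in closed form except that of $\lambda_5$ and a common factor, which require the integral (18).

The resulting classification is negative. In $\sigma$-model perturbation theory, no choice of VEVs makes the vectorlike quark doublets heavy through trilinear couplings. The *type D* vacuum also fails for a reason independent of the values of the singlet couplings.

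We have not computed instanton contributions to the singlet couplings, nor higher order terms, and we do not exclude realistic vacua that rely on them. Any viable model in this class must use such effects to remove its exotic quarks. Its ${\bf 27}^3$ couplings at string tree level will still be those of Eq. (19).

## References

[1] P. Candelas, G. Horowitz, A. Strominger and E. Witten, Nucl. Phys. **B258** (1985) 46.

[2] S.T. Yau, in *Symposium on Anomalies, Geometry, Topology* (World Scientific, 1985); B.R. Greene, K.H. Kirklin, P.J. Miron and G.G. Ross, Nucl. Phys. **B278** (1986) 667; **B292** (1987) 606.

[3] F. del Aguila, M. Masip and L. da Mota, *Patterns of quark mass matrices in a class of Calabi-Yau models*, hep-ph/9406364.

[4] M.G. Eastwood and T. Hübsch, Commun. Math. Phys. **132** (1990) 383; P. Berglund, L. Parkes and T. Hübsch, Commun. Math. Phys. **148** (1992) 57.

[5] B.R. Greene, K.H. Kirklin, P.J. Miron and G.G. Ross, Phys. Lett. **B192** (1987) 111; S. Kalara and R.N. Mohapatra, Phys. Rev. **D36** (1987) 3474; P. Candelas and S. Kalara, Nucl. Phys. **B298** (1988) 357.

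[6] G. Butbaia *et al.*, arXiv:2401.15078; P. Berglund *et al.*, arXiv:2407.13836; see also arXiv:2410.19728.

[7] Y. Chervonyi and F. Ruehle, arXiv:2612.12480; for the method see also A. Constantin, C.S. Fraser-Taliente, T.R. Harvey, A. Lukas and B. Ovrut, arXiv:2402.01615.

[8] D. Gepner, Nucl. Phys. **B311** (1988) 191; P. Candelas, X. de la Ossa, P.S. Green and L. Parkes, Nucl. Phys. **B359** (1991) 21; K. Aleshkin and A. Belavin, arXiv:1706.05342.

[9] P. Berglund, P. Candelas, X. de la Ossa, E. Derrick, J. Distler and T. Hübsch, hep-th/9505164; J. Gray, arXiv:2406.19191.

[10] V. Braun, P. Candelas, R. Davies and R. Donagi, arXiv:1112.1097.

[11] P. Griffiths, Ann. Math. **90** (1969) 460.

[12] J. Distler and B.R. Greene, Nucl. Phys. **B309** (1988) 295; L. Dixon, V. Kaplunovsky and J. Louis, Nucl. Phys. **B329** (1990) 27.

[13] P. Candelas, X. de la Ossa and F. Rodriguez-Villegas, hep-th/0012233.

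[14] V.S. Dotsenko and V.A. Fateev, Nucl. Phys. **B240** (1984) 312.

[15] A. Strominger and E. Witten, Commun. Math. Phys. **101** (1985) 341; E. Witten, Nucl. Phys. **B268** (1986) 79.

## Tables

**Table I:** Representatives and normalizations $n=\|M\|^2/K$, with $\sigma=c^3$ and $\Phi$ defined in Eq. (12). Each $Q_i$ follows from $q_i$ by exchanging the indices 1 and 2, and has the same norm.

| Fields | Representatives | $n$ |
|---|---|---|
| $\lambda_1,\lambda_2,\lambda_3,\lambda_4$ | $\xi_4,\ \xi_3,\ \eta_4,\ \eta_3$ | $\lvert2+\sigma\rvert^{-2/3}\,\Phi\!\left(\frac{-\sigma}{2+\sigma}\right)$ |
| $\lambda_5$ | $e_{33}+e_{44}$ | Eq. (18) |
| $\lambda_6$ | $e_{22}-e_{11}$ | $2\lvert1+\sigma\rvert^{-4/3}\,\Phi\!\left(\frac{\sigma^2}{(1+\sigma)^2}\right)$ |
| $\lambda_7$ | $e_{33}-e_{44}$ | $2\lvert1+\sigma\rvert^{-4/3}\,\Phi\!\left(\frac1{(1+\sigma)^2}\right)$ |
| $\lambda_8,\lambda_9$ | $e_{34},\ e_{43}$ | $\lvert1+2\sigma\rvert^{-4/3}\,\Phi\!\left(\frac1{(1+2\sigma)^2}\right)$ |
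| $q_1,q_2$ | $\xi_1,\ \eta_2$ | $\lvert1+2\sigma\rvert^{-2/3}\,\Phi\!\left(\frac{-1}{1+2\sigma}\right)$ |
| $q_3$ | $e_{12}$ | $\lvert2+\sigma\rvert^{-4/3}\,\Phi\!\left(\frac{\sigma^2}{(2+\sigma)^2}\right)$ |
| $q_4,q_5,q_6,q_7$ | $e_{23},\ e_{24},\ e_{31},\ e_{41}$ | $\lvert(2+\sigma)(1+2\sigma)\rvert^{-2/3}\,\Phi\!\left(\frac{\sigma}{(2+\sigma)(1+2\sigma)}\right)$ |

**Table II:** The functions $k$ in Eq. (19), defined as third derivatives of the superpotential. The couplings are named as in Table IV of Ref. [3]. One term is shown for each, and the others follow from the discrete symmetries.

| Coupling | Term | $k$ | Coupling | Term | $k$ |
|---|---|---|---|---|---|
| $a_1$ | $\lambda_1\lambda_4\lambda_9$ | $1$ | $b_1$ | $\lambda_1q_2Q_7$ | $1$ |
| $a_2$ | $\lambda_1^3$ | $\frac{c^2}{2+\sigma}$ | $b_2$ | $\lambda_1q_3Q_4$ | $\frac{c}{2+\sigma}$ |
| $a_3$ | $\lambda_8^3$ | $\frac1{c(1+2\sigma)}$ | $b_3$ | $\lambda_1q_6Q_6$ | $\frac{c^2}{2+\sigma}$ |
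| $a_4$ | $\lambda_5\lambda_1\lambda_3$ | $\frac2{2+\sigma}$ | $b_4$ | $\lambda_8q_1Q_6$ | $\frac{c}{1+2\sigma}$ |
| $a_5$ | $\lambda_7\lambda_1\lambda_3$ | $-\frac{2(1+\sigma)}{2+\sigma}$ | $b_5$ | $\lambda_8q_4Q_7$ | $-\frac1{1+2\sigma}$ |
| $a_6$ | $\lambda_5\lambda_8\lambda_9$ | $\frac2{c(1+2\sigma)}$ | $b_6$ | $\lambda_5q_1Q_2$ | $-\frac{2c^2}{1+2\sigma}$ |
| $a_7$ | $\lambda_5\lambda_6^2$ | $\frac{8c}{1+2\sigma}$ | $b_7$ | $\lambda_6q_1Q_2$ | $-\frac{2(1+\sigma)}{1+2\sigma}$ |
| $a_8$ | $\lambda_5^3$ | $\frac{8(1-\sigma)}{c(2+\sigma)(1+2\sigma)}$ | $b_8$ | $\lambda_5q_4Q_6$ | $\frac{2(\sigma-1)}{(2+\sigma)(1+2\sigma)}$ |
| $a_9$ | $\lambda_5\lambda_7^2$ | $-\frac8{c(2+\sigma)}$ | $b_9$ | $\lambda_6q_4Q_6$ | $\frac{2c}{1+2\sigma}$ |
| | | | $b_{10}$ | $\lambda_5q_3Q_3$ | $-\frac{2c}{2+\sigma}$ |
| | | | $b_{11}$ | $\lambda_7q_4Q_6$ | $\frac2{2+\sigma}$ |
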